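\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cD}{\mathcal D}
\newcommand{\1}{\mathbf 1}

\title{Right angles and spreads in vector spaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how large a subset of \(\mathbb F_q^d\) must be in order to contain a given angle. Bennett (2018) proved that \(4q^{(d+2)/3}\) points force a right angle, and left open whether this bound can be improved. We show that it can, in every dimension \(d\geq3\): every set \(E\subset\mathbb F_q^d\) with
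\[
 |E|>8q^{\alpha_d},
 \qquad
 \alpha_d=\min\Bigl\{\frac d4+1,\ \frac d3+\frac12\Bigr\},
\]
contains a right angle. For corners with \(k\) mutually orthogonal legs we obtain the exponent \((\frac12-2^{-k})d+\binom{k+1}2\), where the previous leading term was \(d/2\). Finally, for odd \(q\) and every nonzero spread \(s\), we determine within a factor of \(12\) the largest size of a set avoiding \(s\).
\end{abstract}

\section{Introduction}

This paper concerns the finite field version of a problem of Harangi, Keleti, Kiss, Maga, M\'ath\'e, Mattila, and Strenner \cite{HKK}, who asked how large a subset of Euclidean space has to be to contain a prescribed angle. Over a finite field, an angle can be prescribed either by orthogonality or by the spread, which plays the role of the squared sine. We treat both formulations. They lead to very different exponents.

\subsection{Results on right angles}

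Let \(q\) be a prime power, let \(d\geq2\), and let \(B\) be a nondegenerate symmetric bilinear form on \(V=\Fq^d\), for example the dot product. Following Bennett \cite{Bennett}, we say that \(E\subset V\) contains a \emph{right angle} if there are distinct points \(x,y,z\in E\) with
\[
        B(x-y,z-y)=0.
\]
We think of \(d\) as fixed and \(q\) as large, although our constants depend on neither.

For the dot product and odd \(q\), Bennett \cite[Section~2]{Bennett} proved that
\begin{equation}\label{eq:bennett}
 |E|\geq4q^{(d+2)/3}
 \quad\Longrightarrow\quad
 E\text{ contains a right angle}.
\end{equation}
He deduced this from a theorem about two sets, showed that the two-set theorem is sharp, and left open whether \eqref{eq:bennett} itself can be improved. Later work by Ge and Shangguan \cite{GS}, Naslund \cite{Naslund}, and Bursics, Matolcsi, Pach, and Schrettner \cite{BMPS} used the polynomial method to obtain bounds that are polynomial in \(d\) for fixed \(q\). Those bounds do not improve \eqref{eq:bennett} when the characteristic is large compared with \(d\). To our knowledge, \((d+2)/3\) has remained the best exponent in that range.

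Define
\begin{equation}\label{eq:alpha}
 \alpha_d=
 \begin{cases}
 \displaystyle \frac d3+\frac12, & 3\leq d\leq5,\\[3mm]
 \displaystyle \frac d4+1, & d\geq6.
 \end{cases}
\end{equation}
Our main theorem answers Bennett's question.

\begin{theorem}\label{thm:right}
Let \(d\geq3\), let \(q\) be a prime power, and let \(B\) be a nondegenerate symmetric bilinear form on \(\Fq^d\). Every set \(E\subset\Fq^d\) satisfying
\[
        |E|>8q^{\alpha_d}
\]
contains a right angle.
\end{theorem}

The saving over \eqref{eq:bennett} is
\[
 \frac{d+2}3-\alpha_d=\max\Bigl\{\frac16,\ \frac{d-4}{12}\Bigr\},
\]
which grows linearly with the dimension. In the plane, the threshold was already known to have order \(q\) \cite[Section~6]{Bennett}. We do not determine the optimal exponent for \(d\geq3\), and we have no example suggesting that \(\alpha_d\) is optimal.

Naslund \cite{Naslund} introduced the following generalization. Distinct points \(y,x_1,\ldots,x_k\) form a \emph{\(k\)-right corner} if
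\[
        B(x_i-y,x_j-y)=0\qquad(1\leq i<j\leq k).
\]
In large characteristic, the available bounds come from fixing the vertex \(y\) and applying results on mutually orthogonal vectors, due to Iosevich and Senger \cite{IS} and Vinh \cite{Vinh}. Vinh's theorem gives the exponent \(d/2+k-1\). With an arbitrary fixed vertex, the leading term \(d/2\) cannot be lowered even for \(k=2\) \cite[Section~5]{Bennett}. Our second result shows that it can be lowered for every \(k\) when the vertex is free.

\begin{theorem}\label{thm:corner}
For every \(k\geq2\) there is a constant \(C_k\) with the following property. Let \(d\geq2\), let \(q\) be a prime power, and let \(B\) be a nondegenerate symmetric bilinear form on \(\Fq^d\). Every set \(E\subset\Fq^d\) satisfying
\[
        |E|>C_k\,q^{\left(\frac12-2^{-k}\right)d+\binom{k+1}2}
\]
contains a \(k\)-right corner.
\end{theorem}

This exponent is smaller than \(d/2+k-1\) as soon as \(d>2^{k-1}(k^2-k+2)\).

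\subsection{Results on spreads}

Now let \(q\) be odd, and write \(Q(v)=B(v,v)\). If \(Q(v)Q(v')\neq0\), the \emph{spread} between \(v\) and \(v'\) is
\[
        S(v,v')=1-\frac{B(v,v')^2}{Q(v)Q(v')}.
\]
A set \(E\) \emph{determines} \(s\in\Fq\) if \(S(x-y,z-y)=s\) for some \(x,y,z\in E\). Thus the spread \(1\) corresponds to a right angle neither of whose legs is isotropic. Let \(N_s(V)\) be the largest size of a subset of \(V\) that does not determine \(s\).

Bennett \cite[Section~6]{Bennett} proved that any \(2q-1\) points of \(\Fq^2\) determine every spread that occurs in the plane. For \(d\geq3\), he showed that \(Cq^{d/2+1}\) points determine a positive proportion of all spreads. Lund, Pham, and Vinh \cite{LPV} reached the latter conclusion from \((1+\varepsilon)q^{\lceil d/2\rceil}\) points. These higher-dimensional results do not identify which spreads occur.

Let \(\det B\) be the determinant of a Gram matrix of \(B\), which is well defined up to nonzero squares. When \(d\) is even, call \(s\in\Fq^*\) \emph{compatible} with \(V\) if \(s=1\) or
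\[
        (-1)^{d/2-1}s(1-s)\det B
\]
is a nonzero square. Put
\[
 \gamma(V,s)=
 \begin{cases}
 d/2, & d\text{ even and }s\text{ compatible with }V,\\
 (d+1)/2, & d\text{ odd},\\
 d/2+1, & d\text{ even and }s\text{ not compatible with }V.
 \end{cases}
\]
The next theorem gives the sharp exponent for each individual nonzero spread.

\begin{theorem}\label{thm:spread}
Let \(d\geq2\), let \(q\) be an odd prime power, and let \(B\) be a nondegenerate symmetric bilinear form on \(V=\Fq^d\). For every \(s\in\Fq^*\),
\[
        q^{\gamma(V,s)}\leq N_s(V)\leq12q^{\gamma(V,s)}.
\]
\end{theorem}

Lund, Pham, and Vinh \cite[Section~3]{LPV} asked whether their theorem is tight when \(q\equiv3\pmod4\) and \(d\equiv2\pmod4\). The first example in Section~\ref{sec:sharpness} shows that it is.

\subsection{Main ideas}

Bennett's proof of \eqref{eq:bennett} rests on the following observation. If \(E\) has no right angle and \(x,y\in E\) are distinct, then the hyperplane through \(y\) orthogonal to \(x-y\) contains no third point of \(E\). This produces at least a constant multiple of \(|E|^2/q\) almost empty hyperplanes, whereas a large set has only \(O(q^{d+1}/|E|)\) of them.

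We sort these hyperplanes by their normal direction \(u\). Let \(\sigma(u)\) be the variance of \(E\) over the hyperplanes orthogonal to \(u\), and let \(w(u)\) count the pairs of points of \(E\) with direction \(u\). These two functions control each other. Bennett's observation gives the pointwise bound
\[
        \sigma(u)\gg q^{-3}|E|^2w(u).
\]
On the other hand, \(\sigma\) is, up to an additive constant, the image of \(w\) under the orthogonality matrix of projective space. Its deviation from its mean therefore has \(\ell^2\) norm at most \(q^{(d-2)/2}\|w\|_2\). When we compare the two estimates, \(\|w\|_2\) cancels and the exponent \(d/4+1\) results. The cancellation occurs because a single set supplies both the directions and the points that avoid the hyperplanes, so the sharpness of the two-set theorem is no obstacle. The spectrum of the orthogonality matrix is classical; see \cite{AK}. The use of an energy such as \(\|w\|_2^2\) to go below the spectral threshold for a bilinear form is familiar from Bourgain's two-source extractor \cite{Bourgain}.

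For \(3\leq d\leq5\) we instead improve the count of almost empty hyperplanes. A set without right angles has at most \(2q\) points in each plane, and this limits the loss caused by collinear points to a factor of order \(q^{1/2}\).

To prove Theorem~\ref{thm:corner}, we bound \(w\) by induction on \(k\). It follows that few directions have large variance. We then add the legs of a corner one at a time, keeping their span free of these directions.

For Theorem~\ref{thm:spread} we use the extraction method of Pham, Shen, and Xue \cite{PSX1,PSX2}, which passes from \(V\) to the quotient \(W^\perp/W\) for a totally isotropic subspace \(W\). In even dimension the quotient can be taken to be a plane, where Bennett's planar argument applies. A nonzero spread is compatible with \(V\) exactly when it occurs in this plane.

\section{Preliminaries}\label{sec:prelim}

A \emph{direction} is a one-dimensional subspace of \(V\), and \(\cD\) is the set of all directions. A subspace of dimension \(j\) contains
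\[
        M_j=\frac{q^j-1}{q-1}
\]
directions, and \(M_j=qM_{j-1}+1=M_{j-1}+q^{j-1}\). Orthogonal complements are taken with respect to \(B\). We write \(X\ll_kY\) if \(X\leq CY\) with \(C\) depending only on \(k\).

Throughout, \(E\) is a subset of \(V\) and \(n=|E|\). For \(u\in\cD\), define
\begin{align*}
 w(u)&=|\{(x,y)\in E^2:\ x\neq y,\ x-y\in u\}|,\\
 K(u)&=\{y\in E:\ |E\cap(y+u)|\geq2\},\\
 \sigma(u)&=\sum_{H\in V/u^\perp}\Bigl(|E\cap H|-\frac nq\Bigr)^2.
\end{align*}
The last sum runs over the \(q\) affine hyperplanes orthogonal to \(u\). Put \(\kappa(u)=|K(u)|\). Since a line has \(q\) points,
\begin{equation}\label{eq:w-kappa}
        w(u)\leq q\kappa(u).
\end{equation}

\subsection{Two moments of the directional variance}

Let \(\bar\sigma\) be the mean of \(\sigma\) over \(\cD\). The first identity below is the usual point--hyperplane variance formula; see, for example, \cite[Lemma~2.2]{PSX2}.

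\begin{lemma}\label{lem:moments}
For every \(E\subset V\),
\begin{equation}\label{eq:first}
        \sum_{u\in\cD}\sigma(u)=q^{d-1}n-\frac{n^2}q.
\end{equation}
In particular, \(\bar\sigma\leq n\). Moreover,
\begin{equation}\label{eq:second}
        \sum_{u\in\cD}\bigl(\sigma(u)-\bar\sigma\bigr)^2
        \leq q^{d-2}\sum_{u\in\cD}w(u)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let \(A\) be the symmetric \(\cD\times\cD\) matrix whose \((u,v)\) entry is \(1\) if \(v\subset u^\perp\) and \(0\) otherwise. Each row sums to \(M_{d-1}\). Since \(B\) is nondegenerate, \(u^\perp\cap v^\perp\) has dimension \(d-2\) whenever \(u\neq v\). Hence
\begin{equation}\label{eq:A-square}
        A^2=q^{d-2}I+M_{d-2}J,
\end{equation}
where \(J\) is the all-ones matrix.

The sum \(\sum_{H\in V/u^\perp}|E\cap H|^2\) counts the pairs \((x,y)\in E^2\) with \(x-y\in u^\perp\). Separating the pairs with \(x=y\) gives
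\begin{equation}\label{eq:sigma-Aw}
        \sigma(u)=n-\frac{n^2}q+(Aw)(u).
\end{equation}
As \(\sum_uw(u)=n^2-n\), we obtain
\[
 \sum_u\sigma(u)
 =M_d\Bigl(n-\frac{n^2}q\Bigr)+M_{d-1}(n^2-n)
 =q^{d-1}n-\frac{n^2}q.
\]
The bound \(\bar\sigma\leq n\) follows from \(|\cD|\geq q^{d-1}\).

Let \(\bar w\) be the mean of \(w\). By \eqref{eq:sigma-Aw}, we have \(\sigma-\bar\sigma=A(w-\bar w)\). Since \(J(w-\bar w)=0\), equation \eqref{eq:A-square} yields
\[
 \|\sigma-\bar\sigma\|_2^2
 =q^{d-2}\|w-\bar w\|_2^2
 \leq q^{d-2}\|w\|_2^2. \qedhere
\]
\end{proof}

\subsection{Flats of higher codimension}

The next lemma is needed only for Theorem~\ref{thm:corner}.

\begin{lemma}\label{lem:flats}
Let \(U\subset V\) be a subspace of dimension \(j\), and let \(\tau\geq0\). Suppose that \(\sigma(u)\leq\tau\) for every direction \(u\subset U\). Then, for every \(y\in V\),
\[
        |E\cap(y+U^\perp)|\geq\frac n{q^j}-2\sqrt\tau.
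\]
\end{lemma}

\begin{proof}
The case \(j=0\) is trivial, so let \(j\geq1\). A vector \(z\) is orthogonal to all \(M_j\) directions of \(U\) if \(z\in U^\perp\), and to exactly \(M_{j-1}\) of them otherwise. Therefore
\[
 \1_{U^\perp}(z)
 =q^{-j}+q^{1-j}\sum_{u\subset U}\Bigl(\1_{u^\perp}(z)-\frac1q\Bigr).
\]
Summing over \(z\in E-y\) gives
\[
 |E\cap(y+U^\perp)|-\frac n{q^j}
 =q^{1-j}\sum_{u\subset U}\Bigl(|E\cap(y+u^\perp)|-\frac nq\Bigr).
\]
Each summand has absolute value at most \(\sqrt\tau\), and \(q^{1-j}M_j\leq2\).
\end{proof}

\section{Proof of Theorem~\ref{thm:right}}\label{sec:right}

In this section, \(E\) contains no right angle.

\subsection{Almost empty hyperplanes}

\begin{lemma}\label{lem:poor}
If \(n\geq8q\), then for every \(u\in\cD\),
\[
        \sigma(u)\geq\frac{n^2}{4q^2}\,\kappa(u).
\]
\end{lemma}

\begin{proof}
Let \(y\in K(u)\), and choose \(x\in E\cap(y+u)\) with \(x\neq y\). Any point of \(E\cap(y+u^\perp)\) other than \(x\) and \(y\) would complete a right angle at \(y\). Thus \(|E\cap(y+u^\perp)|\leq2\). In particular, each such hyperplane contains at most two points of \(K(u)\), so there are at least \(\kappa(u)/2\) of them. Each contributes to \(\sigma(u)\) at least
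\[
 \Bigl(\frac nq-2\Bigr)^2\geq\Bigl(\frac{3n}{4q}\Bigr)^2\geq\frac{n^2}{2q^2}.
 \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:quarter}
We have \(n\leq\max\{8q^2,\,3q^{d/4+1}\}\).
\end{proposition}

\begin{proof}
Suppose that \(n>8q^2\). Then \(\bar\sigma\leq n\leq n^2/(8q^2)\). For every direction with \(\kappa(u)\geq1\), Lemma~\ref{lem:poor} now gives
\[
        \sigma(u)-\bar\sigma\geq\frac{n^2}{8q^2}\,\kappa(u).
\]
Square this inequality and sum over those directions. By \eqref{eq:second} and \eqref{eq:w-kappa},
\[
 \frac{n^4}{64q^4}\sum_u\kappa(u)^2
 \leq q^{d-2}\sum_uw(u)^2
 \leq q^d\sum_u\kappa(u)^2.
\]
Since \(n\geq2\), the sum \(\sum_u\kappa(u)^2\) is positive. Hence \(n^4\leq64q^{d+4}\), and \(n\leq3q^{d/4+1}\).
\end{proof}

\subsection{Lines through a point}

We first apply Bennett's planar pigeonhole argument \cite[Section~6]{Bennett} to planes on which \(B\) may be degenerate.

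\begin{lemma}\label{lem:plane}
Every affine plane in \(V\) contains at most \(2q\) points of \(E\).
\end{lemma}

\begin{proof}
Let \(\Pi\) be a translate of a two-dimensional subspace \(P\). Choose a direction \(u\subset P\). Since \(u^\perp\) is a hyperplane, there is a direction \(v\subset P\cap u^\perp\).

Suppose that \(v\neq u\). Each \(y\in E\cap\Pi\) is then the only point of \(E\) on at least one of the lines \(y+u\) and \(y+v\), for otherwise there is a right angle at \(y\). The plane \(\Pi\) contains \(2q\) lines with these two directions, which proves the bound.

Suppose that \(v=u\). Any three distinct points on a line with direction \(u\) then form a right angle. Hence each of the \(q\) such lines in \(\Pi\) contains at most two points of \(E\).
\end{proof}

For \(y\in E\), let \(\ell(y)\) be the number of lines through \(y\) that contain another point of \(E\). Counting the pairs \((y,u)\) with \(y\in K(u)\) gives
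\begin{equation}\label{eq:flags}
        \sum_{y\in E}\ell(y)=\sum_{u\in\cD}\kappa(u).
\end{equation}

\begin{lemma}\label{lem:lines}
All but at most one of the points \(y\in E\) satisfy
\[
        \ell(y)\geq\frac{n-q}{\sqrt{2q}}.
\]
\end{lemma}

\begin{proof}
Let \(y,y'\in E\) be distinct, and let \(L\) be the line joining them. As \(\Pi\) ranges over the affine planes containing \(L\), the sets \(\Pi\setminus L\) partition \(V\setminus L\). Put \(E_\Pi=E\cap(\Pi\setminus L)\). Let \(a_\Pi\) and \(b_\Pi\) be the numbers of lines through \(y\) and through \(y'\), respectively, that meet \(E_\Pi\).

A point outside \(L\) is determined by the two lines joining it to \(y\) and \(y'\). Therefore \(|E_\Pi|\leq a_\Pi b_\Pi\). Together with Lemma~\ref{lem:plane}, this gives \(|E_\Pi|\leq\sqrt{2q\,a_\Pi b_\Pi}\). We also have \(\sum_\Pi a_\Pi\leq\ell(y)\) and \(\sum_\Pi b_\Pi\leq\ell(y')\). By the Cauchy--Schwarz inequality,
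\[
        n-q\leq\sum_\Pi|E_\Pi|\leq\sqrt{2q\,\ell(y)\ell(y')}.
\]
Thus the asserted bound cannot fail at both \(y\) and \(y'\).
\end{proof}

\begin{proposition}\label{prop:third}
We have \(n\leq\max\{8q,\,2q^{d/3+1/2}\}\).
\end{proposition}

\begin{proof}
Suppose that \(n>8q\). Applying Lemma~\ref{lem:lines}, equation \eqref{eq:flags}, Lemma~\ref{lem:poor}, and equation \eqref{eq:first} in turn, we find that
\[
 \frac{(n-1)(n-q)}{\sqrt{2q}}
 \leq\sum_u\kappa(u)
 \leq\frac{4q^2}{n^2}\sum_u\sigma(u)
 \leq\frac{4q^{d+1}}n.
\]
Both \(n-1\) and \(n-q\) are at least \(7n/8\). Consequently,
\[
        n^3\leq\frac{256\sqrt2}{49}\,q^{d+3/2}\leq8q^{d+3/2}. \qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:right}]
Let \(E\) contain no right angle. If \(d\geq6\), then \(\alpha_d\geq2\), and Proposition~\ref{prop:quarter} gives \(n\leq8q^{\alpha_d}\). If \(3\leq d\leq5\), then \(\alpha_d\geq1\), and Proposition~\ref{prop:third} gives the same bound.
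\end{proof}

\section{Proof of Theorem~\ref{thm:corner}}\label{sec:corner}

Fix \((V,B)\), and let \(R_k\) be the largest size of a subset of \(V\) with no \(k\)-right corner. Any two distinct points form a \(1\)-right corner, so \(R_1=1\). In this section, \(k\geq2\) and \(E\) contains no \(k\)-right corner. Put
\[
        D=k^2q^2R_{k-1}.
\]

\subsection{Parallel differences}

\begin{lemma}\label{lem:parallel}
We have \(w(u)\leq D\) for every \(u\in\cD\). Consequently,
\[
        \sum_uw(u)^2\leq Dn^2.
\]
\end{lemma}

\begin{proof}
Suppose that \(F\subset K(u)\) lies in one coset of \(u^\perp\) and has at most one point on each line with direction \(u\). We claim that \(|F|\leq R_{k-1}\). Otherwise \(F\) contains a \((k-1)\)-right corner \(y,x_1,\ldots,x_{k-1}\) with vertex \(y\). Choose \(x_k\in E\cap(y+u)\) with \(x_k\neq y\). Then \(x_k\notin F\), and \(x_k-y\) is orthogonal to \(x_i-y\) for each \(i<k\). This gives a \(k\)-right corner in \(E\), a contradiction.

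If \(u\not\subset u^\perp\), each coset of \(u^\perp\) meets each line with direction \(u\) exactly once. The claim gives \(\kappa(u)\leq qR_{k-1}\), and so \(w(u)\leq q^2R_{k-1}\) by \eqref{eq:w-kappa}.

If \(u\subset u^\perp\), each line with direction \(u\) lies in a coset of \(u^\perp\). Choose one point of \(K(u)\) from every such line that meets \(K(u)\). The claim shows that there are at most \(qR_{k-1}\) of these lines. Each contains at most \(k\) points of \(E\), since any \(k+1\) of its points form a \(k\)-right corner. Hence \(w(u)\leq k^2qR_{k-1}\).

The second assertion follows from \(\sum_uw(u)\leq n^2\).
\end{proof}

\subsection{Exceptional directions}

Set
\[
        \tau=\frac{n^2}{16q^{2k-2}},
\]
and let \(Z\) be the set of nonzero vectors whose direction \(u\) satisfies \(\sigma(u)>\tau\).

\begin{lemma}\label{lem:exceptional}
Suppose that \(n\geq32q^{2k-2}\). For all \(a\in V\) and \(c\in\Fq^*\),
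\[
 |\{(x,x')\in E^2:\ x+cx'\in a+Z\}|\leq T,
 \qquad\text{where}\quad T=64Dq^{(d+4k-5)/2}.
\]
\end{lemma}

\begin{proof}
The hypothesis gives \(\tau\geq2n\geq2\bar\sigma\). Thus \(\sigma(u)-\bar\sigma>\tau/2\) whenever \(\sigma(u)>\tau\). By \eqref{eq:second} and Lemma~\ref{lem:parallel}, there are at most \(4\tau^{-2}q^{d-2}Dn^2\) such directions. Hence
\begin{equation}\label{eq:Z-size}
        |Z|\leq2^{10}q^{d+4k-5}Dn^{-2}.
\end{equation}

For \(v\in V\), let \(r(v)\) and \(\rho(v)\) count the pairs \((x,x')\in E^2\) with \(x-x'=v\) and with \(x+cx'=v\), respectively. The equation \(x_1+cx_1'=x_2+cx_2'\) is equivalent to \(x_1-x_2=c(x_2'-x_1')\). By the Cauchy--Schwarz inequality and Lemma~\ref{lem:parallel},
\[
 \sum_v\rho(v)^2
 =\sum_vr(cv)r(v)
 \leq\sum_vr(v)^2
 \leq n^2+\sum_uw(u)^2
 \leq2Dn^2.
\]
A second application of the Cauchy--Schwarz inequality, together with \eqref{eq:Z-size}, yields
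\[
 \sum_{v\in a+Z}\rho(v)
 \leq\bigl(2Dn^2|Z|\bigr)^{1/2}
 \leq2^{11/2}Dq^{(d+4k-5)/2}\leq T. \qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proposition}\label{prop:recursion}
For every \(k\geq2\),
\[
        R_k\ll_k q^{2k-2}+R_{k-1}^{1/2}\,q^{(d+k^2+3k-3)/4}.
\]
\end{proposition}

\begin{proof}
We show that the two conditions
\begin{equation}\label{eq:large}
 n\geq32q^{2k-2},
 \qquad
 n^2\geq8^{k-1}q^{(k-2)(k+1)/2}\,T
\end{equation}
cannot both hold. This suffices, because
\[
        q^{(k-2)(k+1)/2}\,T=64k^2R_{k-1}\,q^{(d+k^2+3k-3)/2}.
\]

Assume \eqref{eq:large}. For \(0\leq j\leq k-1\), call \((y,x_1,\ldots,x_j)\in E^{j+1}\) \emph{good} if the vectors \(x_i-y\) are linearly independent and pairwise orthogonal, and their span \(U\) is disjoint from \(Z\). An \emph{extension} of a good tuple is a point
\[
        x\in E\cap(y+U^\perp),\qquad x\notin y+U.
\]
Since \(2\sqrt\tau=n/(2q^{k-1})\) and \(n\geq4q^{2j}\), Lemma~\ref{lem:flats} shows that the number of extensions of any good tuple is at least
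\begin{equation}\label{eq:extensions}
        \frac n{q^j}-\frac n{2q^{k-1}}-q^j\geq\frac n{4q^j}.
\end{equation}

Let \(G_j\) be the number of good tuples in \(E^{j+1}\). We prove by induction that
\begin{equation}\label{eq:good}
        G_j\geq8^{-j}q^{-j(j-1)/2}n^{j+1}\qquad(0\leq j\leq k-1).
\end{equation}
For \(j=0\), we have \(G_0=n\). Suppose that \eqref{eq:good} holds for some \(j\leq k-2\), and append an extension \(x\) to a good tuple in \(E^{j+1}\). The set \(Z\) is invariant under nonzero scalars and disjoint from \(U\). The longer tuple can therefore fail to be good only if
\begin{equation}\label{eq:bad}
        x-y+\sum_{i=1}^jc_i(x_i-y)\in Z
\end{equation}
for some \((c_1,\ldots,c_j)\in\Fq^j\).

Fix these scalars. The coefficients of \(y,x_1,\ldots,x_j\) in \eqref{eq:bad} sum to \(-1\), so one of these variables has a nonzero coefficient. Fix the other \(j\) of them, and apply Lemma~\ref{lem:exceptional} to \(x\) and the remaining variable. We see that \eqref{eq:bad} has at most \(n^jT\) solutions in \(E^{j+2}\). Summing over the \(q^j\) choices of scalars and using \eqref{eq:extensions}, we obtain
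\[
 G_{j+1}
 \geq\frac n{4q^j}\,G_j-q^jn^jT
 \geq2\cdot8^{-j-1}q^{-j(j+1)/2}n^{j+2}-q^jn^jT.
\]
As \(j\leq k-2\), the second condition in \eqref{eq:large} implies \(n^2\geq8^{j+1}q^{j(j+3)/2}T\). The subtracted term is thus at most half of the first term, and \eqref{eq:good} follows for \(j+1\).

In particular, \(G_{k-1}>0\). By \eqref{eq:extensions}, a good tuple in \(E^k\) has an extension. The resulting \(k\) legs are linearly independent and pairwise orthogonal, so \(E\) contains a \(k\)-right corner. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Put \(\beta_k=(\frac12-2^{-k})d+\binom{k+1}2\). Then \(R_1\leq q^{\beta_1}\). For \(k\geq2\), we have \(2k-2\leq\binom{k+1}2\leq\beta_k\) and
\[
        \frac{\beta_{k-1}}2+\frac{d+k^2+3k-3}4=\beta_k-\frac34.
\]
Proposition~\ref{prop:recursion} and induction on \(k\) now give \(R_k\ll_kq^{\beta_k}\).
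\end{proof}

\section{Isotropic quotients and the upper bound in Theorem~\ref{thm:spread}}\label{sec:quotient}

From now on \(q\) is odd. We use the following standard facts about nondegenerate quadratic spaces over \(\Fq\); see \cite[Chapters~I and~II]{Lam}. Such a space is determined by its dimension and the square class of its determinant. If its dimension is at least two, it represents every nonzero scalar. The space \(V\) has totally isotropic subspaces of dimension \(\lfloor(d-1)/2\rfloor\), and its orthogonal group is transitive on nonzero isotropic vectors. Finally, if \(W\) is totally isotropic of dimension \(m\), then \(B\) descends to a nondegenerate form on \(W^\perp/W\), of dimension \(d-2m\) and determinant \((-1)^m\det B\).

\subsection{A large planar image}

Suppose that \(d=2m+2\) with \(m\geq1\). We need two standard counts, which can be found in \cite[Lemma~2.5]{PSX2} and its proof. For some \(\epsilon\in\{1,-1\}\), the number of nonzero isotropic vectors is
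\begin{equation}\label{eq:cone}
        q^{2m+1}+\epsilon(q-1)q^m-1\geq q^{m+1}(q^m-1),
\end{equation}
and every \(E\subset V\) satisfies
\begin{equation}\label{eq:null-pairs}
        |\{(x,y)\in E^2:\ Q(x-y)=0\}|\leq\frac{n^2}q+q^{m+1}n.
\end{equation}

The next lemma is a case of the extraction theorem of Pham, Shen, and Xue \cite[Theorem~1.1]{PSX1} with an explicit constant. We repeat their averaging argument in order to obtain that constant for all odd \(q\).

\begin{lemma}\label{lem:extraction}
Let \(d=2m+2\) with \(m\geq0\), and suppose that \(n>12q^{m+1}\). There are a totally isotropic subspace \(W\) of dimension \(m\) and a point \(a\in V\) such that the image of \((E-a)\cap W^\perp\) in \(W^\perp/W\) has more than \(2q\) elements.
\end{lemma}

\begin{proof}
For \(m=0\), take \(W=\{0\}\). Let \(m\geq1\), and choose \(W\) uniformly among the totally isotropic subspaces of dimension \(m\). By transitivity and \eqref{eq:cone}, a given nonzero isotropic vector lies in \(W\) with probability at most \(q^{-m-1}\). By \eqref{eq:null-pairs}, some \(W\) satisfies
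\[
        |\{(x,y)\in E^2:\ x-y\in W\}|\leq2n+\frac{n^2}{q^{m+2}}.
\]
The subspace \(W^\perp\) has \(q^m\) cosets. If the conclusion fails for this \(W\), then \(E\) meets at most \(2q^{m+1}\) cosets of \(W\). By the Cauchy--Schwarz inequality, the left-hand side above is then at least \(n^2/(2q^{m+1})\). It follows that
\[
        \Bigl(\frac12-\frac1q\Bigr)n\leq2q^{m+1}.
\]
Since \(q\geq3\), this contradicts \(n>12q^{m+1}\).
\end{proof}

\subsection{Spreads in a plane}

\begin{lemma}\label{lem:plane-spreads}
Let \(P\) be a nondegenerate quadratic plane with determinant \(\delta\), and let \(s\in\Fq^*\). Then \(P\) determines \(s\) if and only if \(s=1\) or \(s(1-s)\delta\) is a nonzero square. In that case, every subset of \(P\) with more than \(2q\) points determines \(s\).
\end{lemma}

\begin{proof}
An orthogonal basis has spread \(1\). Let \(s\neq0,1\). If \(S(v,v')=s\), then \(B(v,v')\neq0\), and the Gram determinant of \(v,v'\) is
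\[
        Q(v)Q(v')-B(v,v')^2=\frac s{1-s}\,B(v,v')^2\neq0.
\]
Thus \(v,v'\) form a basis, and \(s(1-s)\delta\) is a nonzero square. Conversely, under this condition the classification of quadratic planes gives a basis of \(P\) with Gram matrix
\[
        \begin{pmatrix}1&1\\1&(1-s)^{-1}\end{pmatrix},
\]
and this basis has spread \(s\).

The last assertion is Bennett's planar argument \cite[Section~6]{Bennett}. Fix a basis \(v,v'\) with spread \(s\), and let \(F\subset P\) have more than \(2q\) points. At most \(q\) points of \(F\) are alone on their line parallel to \(v\), and the same holds for \(v'\). Hence \(F\) contains points \(y\), \(y+tv\), and \(y+t'v'\) with \(t,t'\neq0\). They determine the spread \(S(tv,t'v')=s\).
\end{proof}

In particular, if \(d\) is even and \(W\) is totally isotropic of dimension \(d/2-1\), then the plane \(W^\perp/W\) determines \(s\in\Fq^*\) exactly when \(s\) is compatible with \(V\).

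\subsection{Completion of the proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:spread}]
First let \(d\) be even and \(s\) compatible with \(V\). If \(n>12q^{d/2}\), then Lemma~\ref{lem:extraction} produces a planar image with more than \(2q\) points. By Lemma~\ref{lem:plane-spreads}, three of them determine \(s\). Choose a preimage of each in \(E\cap(a+W^\perp)\). The differences of these preimages lie in \(W^\perp\), where the values of \(B\) depend only on classes modulo \(W\). Hence \(E\) determines \(s\), and \(N_s(V)\leq12q^{d/2}\).

For the other cases, note that every nondegenerate linear hyperplane \(V'\subset V\) satisfies
\[
        N_s(V)\leq qN_s(V'),
\]
because \(V\) is the union of \(q\) translates of \(V'\).

Let \(d\) be odd. If \(Q(e)\neq0\), then \(e^\perp\) is nondegenerate with determinant \(Q(e)\det B\), up to squares. As \(Q\) represents both square classes, we can choose \(e\) so that \(s\) is compatible with \(e^\perp\). Therefore
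\[
        N_s(V)\leq q\cdot12q^{(d-1)/2}=12q^{(d+1)/2}.
\]

Finally, let \(d\) be even and \(s\) not compatible with \(V\). For \(d=2\), we have \(N_s(V)\leq|V|=q^2\). For \(d\geq4\), the odd-dimensional case, applied to any nondegenerate hyperplane, gives \(N_s(V)\leq12q^{d/2+1}\).
\end{proof}

\section{Sharpness examples}\label{sec:sharpness}

Both examples are subspaces. The first is the rank-one case of the construction in \cite[Proposition~5.1]{PSX2}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:spread}]
Let \(W\) be totally isotropic of dimension \(\lfloor(d-1)/2\rfloor\). The quotient \(W^\perp/W\) is nondegenerate of dimension one or two, so there is a vector \(e\in W^\perp\) with \(Q(e)\neq0\). The subspace
\[
        E_1=W\oplus\Fq e
\]
has \(q^{\lceil d/2\rceil}\) points, and \(B\) has rank one on it. Thus \(B(v,v')^2=Q(v)Q(v')\) for all \(v,v'\in E_1\), and \(0\) is the only spread that \(E_1\) determines. This proves the lower bound when \(d\) is odd, and when \(d\) is even and \(s\) is compatible with \(V\). It also shows that the theorem of Lund, Pham, and Vinh is tight for every odd \(q\) and every \(d\geq2\).

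If \(d\) is even and \(s\) is not compatible with \(V\), take
\[
        E_2=W^\perp,\qquad |E_2|=q^{d/2+1}.
\]
Every spread determined by \(E_2\) is also determined by the plane \(W^\perp/W\). By Lemma~\ref{lem:plane-spreads}, this plane does not determine \(s\). Hence \(N_s(V)\geq q^{d/2+1}\).
\end{proof}

\end{document}
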